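\documentclass[reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\CQ}{\mathbb{Q}[i]}
\newcommand{\cG}{\mathcal{G}_\Delta}
\newcommand{\cR}{\mathcal{R}_\Delta}
\newcommand{\cZ}{\mathcal{Z}_\Delta}
\newcommand{\cA}{\mathcal{A}_\Delta}
\newcommand{\cD}{\mathcal{D}_\Delta}
\newcommand{\cP}{\#\mathcal{P}_\Delta}
\newcommand{\Zin}{Z^{\mathrm{in}}}
\newcommand{\Zout}{Z^{\mathrm{out}}}

\title[Zeros, ratios and hardness: a short proof]{Zeros, occupation ratios and hardness for the independence polynomial: a short proof}
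\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Boer, Buys, Guerini, Peters and Regts proved that the zero-locus of the independence polynomial of bounded degree graphs equals both the activity-locus and the density-locus of the occupation ratios, and that each of its points is a limit of parameters at which approximation is \#P-hard.

We give a short proof of their theorem. Besides Montel's theorem and other textbook complex analysis, it uses only that counting independent sets exactly is \#P-hard.
\end{abstract}
\maketitle

\section{Introduction}

For a finite simple graph $G$ let
\[
Z_G(\lambda)=\sum_{I}\lambda^{|I|},
\]
with $I$ running over the independent sets of $G$. This is the independence polynomial, or hard-core partition function. On graphs of bounded degree it can be approximated efficiently throughout any simply connected zero-free domain containing the origin~\cite{Bar,PR}. In the opposite direction, Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{BGGS} showed that approximation is \#P-hard at the non-real parameters in $\CQ$ outside an explicit cardioid-shaped region. De Boer, Buys, Guerini, Peters and Regts~\cite{BBGPR} then proved that hard parameters accumulate at every zero, by identifying the closure of the zeros with two sets of a dynamical nature.

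Their proof is long, and it builds on two substantial parts of~\cite{BGGS}: the construction of gadgets outside the cardioid, and the reduction from exact counting. Here we give a short proof that needs neither.

\subsection{Occupation ratios}
Fix an integer $\Delta\ge3$, and let $\cG$ be the class of rooted graphs $(G,v)$ with all degrees at most $\Delta$. Split $Z_G=\Zin_{G,v}+\Zout_{G,v}$ according to whether or not $v\in I$. The \emph{ratio} of $(G,v)$ is the rational function
\[
R_{G,v}=\Zin_{G,v}/\Zout_{G,v},
\]
viewed as a map to the Riemann sphere $\Chat$. We call $(G,v)\in\cG$ a \emph{gadget} if $v$ has degree at most one. Let $\cR$ be the family of ratios of all members of $\cG$, and $\cR^1$ the family of ratios of gadgets. Put
\begin{align*}
\cZ&=\{\lambda\in\CC: Z_G(\lambda)=0\text{ for some }(G,v)\in\cG\},\\
\cA&=\{\lambda\in\CC: \cR\text{ is normal on no neighborhood of }\lambda\},\\
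\cD&=\{\lambda\in\CC: \{a(\lambda):a\in\cR^1\}\text{ is dense in }\Chat\}.
\end{align*}
As in~\cite{BBGPR}, the closed sets $\overline{\cZ}$, $\cA$ and $\overline{\cD}$ are called the \emph{zero-locus}, the \emph{activity-locus} and the \emph{density-locus}.

\subsection{Main result}
Let $\cP$ be the set of $\lambda\in\CQ$ at which approximating $|Z_G(\lambda)|$ is \#P-hard, in the sense of Section~\ref{sec:problems}. We reprove the following result of~\cite{BBGPR}.

\begin{main}
If $\Delta\ge3$, then
\[
\overline{\cZ}=\cA=\overline{\cD}\subseteq\overline{\cP}.
\]
\end{main}

For the first equality we follow~\cite{BBGPR} in condensed form. We also take two ideas for the second equality from that paper: paths act on ratios as irrational rotations, and certain limits of ratios must be constant on a zero-free disk. Paths were used earlier to obtain dense sets of real activities by Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{GGS}. The savings are in four places.

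\begin{enumerate}
\item \emph{Real zeros.} These are handled in~\cite{BBGPR} by quoting~\cite[Proposition~6]{BGGS}. We show instead that a real zero is a limit of non-real zeros, using one vertex of degree three and Montel's theorem. The cardioid plays no role. Cube roots of unity serve as omitted values in a related argument of Bencs, Piombi and Regts~\cite{BPR} for the reliability polynomial.

\item \emph{Density.} Once the real multiples of $\lambda$ can be approximated by ratios, both inclusions between $\overline{\cZ}$ and $\overline{\cD}$ are read off from a path on three vertices.

\item \emph{Exponential precision.} The principle that contractions whose images cover a disk give exponential precision comes from~\cite{BGGS}. We apply it to a plain continued fraction, where it requires one inequality. This replaces the analysis of fixed points, sectors and rational disks in~\cite[Section~6]{BBGPR}.

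\item \emph{The reduction.} If $G$ has $N$ independent sets, we build a graph of bounded degree whose partition function is, up to a small error, a known multiple of $N-t$, and we search for $t=N$. Searches of this kind appear in~\cite{AA,GJ,BGGS}. Bencs, Huijben and Regts~\cite{BHR} pointed out another way to shorten the reduction of~\cite{BGGS}. It uses a search in the plane, exact recovery of algebraic numbers, a telescoping product, and hardness of exact evaluation at complex parameters. Our search is for a single integer and uses none of these.
\end{enumerate}

\subsection{Computational complexity}\label{sec:problems}
For fixed $\lambda\in\CQ$, the two problems considered in~\cite{BBGPR} take as input a graph $G$ with all degrees at most $\Delta$.
\begin{itemize}
\item \#Hard-CoreNorm$(\lambda,\Delta)$ asks for a rational number within a factor $1.001$ of $|Z_G(\lambda)|$.
\item \#Hard-CoreArg$(\lambda,\Delta)$ asks for a rational number within $\pi/3$ of an argument of $Z_G(\lambda)$.
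\end{itemize}
Every answer is accepted when $Z_G(\lambda)=0$. Hardness refers to polynomial-time Turing reductions. The set $\cP$ is defined by the first problem, and our proof covers the second as well. We use one fact from complexity theory: computing $Z_G(1)$ for an arbitrary input graph $G$ is \#P-hard~\cite{Val,PB}.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:prelim} contains standard facts about ratios, and Section~\ref{sec:paths} a formula for paths. The two equalities are proved in Sections~\ref{sec:activity} and~\ref{sec:density}, and the final inclusion in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

The material in this section is known. We prove the statements about graphs to keep the paper self-contained.

\subsection{Normal families}
A family of holomorphic maps from a domain $U\subseteq\CC$ to $\Chat$ is \emph{normal} if every sequence in it has a subsequence converging locally uniformly in the chordal metric. Such a family is equicontinuous at each point. If the maps take values in $\CC$, then each limit either takes values in $\CC$ or is identically $\infty$. We use two classical theorems; see~\cite{Con,Mil}.
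\begin{itemize}
\item \emph{Montel.} A family whose members all omit the same three points of $\Chat$ is normal.
\item \emph{Hurwitz.} A locally uniform limit of nowhere vanishing holomorphic functions on $U$ vanishes nowhere or identically.
\end{itemize}

\subsection{Ratios and zeros}
Write $N[v]$ for the set consisting of $v$ and its neighbors $u_1,\dots,u_d$. Then
\begin{equation}\label{eq:basic}
R_{G,v}=\frac{\lambda Z_{G-N[v]}}{Z_{G-v}},\qquad 1+R_{G,v}=\frac{Z_G}{Z_{G-v}}.
\end{equation}
Thus every ratio has real coefficients and equals $\lambda+O(\lambda^2)$ near $0$. In particular it is non-constant, hence an open map, and $0\notin\cD$. With $G_j=G-\{v,u_1,\dots,u_{j-1}\}$, a telescoping product gives
\begin{equation}\label{eq:rec}
R_{G,v}=\lambda\prod_{j=1}^d\frac{Z_{G_j-u_j}}{Z_{G_j}}=\frac{\lambda}{\prod_{j=1}^d(1+R_{G_j,u_j})}.
\end{equation}
It follows that every $(G,v)\in\cG$ has the same ratio as some rooted tree in $\cG$ with the same root degree~\cite{SS,Wei,Ben}. Indeed, $u_j$ has degree at most $\Delta-1$ in $G_j$, so we may take such trees for the $(G_j,u_j)$ by induction and join their roots to a new root.

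\begin{lemma}\label{lem:minusone}
Let $\lambda_0\in\CC$.
\begin{enumerate}
\item[(i)] If $\lambda_0\ne0$ and $R(\lambda_0)\in\{0,-1,\infty\}$ for some $R\in\cR$, then $\lambda_0\in\cZ$.
\item[(ii)] If $\lambda_0\in\cZ$, then $a(\lambda_0)=-1$ for some $a\in\cR^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from~\eqref{eq:basic}. For (ii), take $(G,v)\in\cG$ with $Z_G(\lambda_0)=0$ and as few vertices as possible. Then $Z_{G-v}(\lambda_0)\neq0$, so $R_{G,v}(\lambda_0)=-1$. A tree $T$ with the same ratio satisfies $Z_T(\lambda_0)=0$ by~\eqref{eq:basic}. Hence there is a smallest forest with degrees at most $\Delta$ whose polynomial vanishes at $\lambda_0$. Root it at a vertex of degree at most one. By minimality its ratio at $\lambda_0$ is again $-1$.
\end{proof}

\begin{corollary}\label{cor:montel}
We have $\cA\subseteq\overline{\cZ}$.
\end{corollary}
\begin{proof}
On the complement of $\overline{\cZ}\cup\{0\}$ all ratios omit $0$, $-1$ and $\infty$. For $|\lambda|<2^{-\Delta-1}$ all ratios have modulus at most $1/2$, by~\eqref{eq:rec} and induction. Montel's theorem applies in both cases.
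\end{proof}

\subsection{Gluing gadgets}
For a graph $H$ with complex vertex weights $\mathbf w=(w_u)$, let $Z_H(\mathbf w)=\sum_I\prod_{u\in I}w_u$, summed over independent sets. Suppose that $\widetilde H$ arises by \emph{gluing} a rooted graph $(G_u,v_u)$ to each vertex $u$ of $H$, that is, by identifying $v_u$ with $u$. Sorting independent sets by their intersection with $H$ gives
\begin{equation}\label{eq:glue}
Z_{\widetilde H}(\lambda)=Z_H\big((R_{G_u,v_u}(\lambda))_u\big)\prod_u\Zout_{G_u,v_u}(\lambda)
\end{equation}
whenever the product is non-zero. Leaving $u$ bare amounts to gluing the one-vertex graph, whose ratio is $\lambda$. Since $\Delta\ge3$, gluing a gadget to a vertex of degree at most two respects the degree bound.

Next, join the roots of disjoint graphs $(G,v)$ and $(G',v')$ by an edge, keeping $v$ as the root. This changes the pair $(x,y)=(\Zin_{G',v'},\Zout_{G',v'})$ by the linear map
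\begin{equation}\label{eq:linear}
(x,y)\longmapsto\big(\Zin_{G,v}\cdot y,\ \Zout_{G,v}\cdot(x+y)\big).
\end{equation}
On the ratio $z=x/y$ this acts as
\[
f_a(z):=\frac{a}{1+z},\qquad\text{where } a=R_{G,v}.
\]
Now take a path rooted at a bare endpoint, and glue gadgets with ratios $a_1,\dots,a_n$ to its other vertices in order. We call the resulting gadget a \emph{chain}. Starting from the pair $(0,1)$ at the far end, we find its ratio:
\begin{equation}\label{eq:chain}
(f_\lambda\circ f_{a_1}\circ\dots\circ f_{a_n})(0)\in\cR^1\qquad\text{for all }a_1,\dots,a_n\in\cR^1.
\end{equation}

\section{Ratios of paths}\label{sec:paths}

Define rational functions $\tau_n(\mu)=1/(1+f_\mu^n(0))$ for $n\ge0$, where the exponent denotes iteration. A special case of~\eqref{eq:chain} is
\begin{equation}\label{eq:tau}
\lambda\,\tau_n(a)\in\cR^1\qquad\text{for all }a\in\cR^1.
\end{equation}
Let $J=(-\infty,-1/4)$, and let $J^*$ consist of those $\mu\in J$ for which $\{\tau_n(\mu):n\ge0\}$ is a dense subset of $\RR$.

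\begin{lemma}\label{lem:paths}
Every non-empty open subinterval of $J$ meets $J^*$, and contains both a zero and a pole of $\tau_n$ for all large $n$.
\end{lemma}
\begin{proof}
Parametrize $J$ by $\mu=-1/(4\cos^2\theta)$ with $0<\theta<\pi/2$. From $\tau_0=1$ and $\tau_{n+1}=1/(1+\mu\tau_n)$ we get by induction
\[
\tau_n(\mu)=2\cos\theta\,\frac{\sin((n+1)\theta)}{\sin((n+2)\theta)}
=2\cos^2\theta-\sin(2\theta)\cot((n+2)\theta).
\]
The first expression has zeros at the multiples of $\pi/(n+1)$ and poles at the multiples of $\pi/(n+2)$ in $(0,\pi/2)$. If $\theta/\pi$ is irrational, then the angles $(n+2)\theta$ are non-zero and dense modulo $\pi$, so the second expression shows that $\mu\in J^*$.
\end{proof}

\section{The zero-locus equals the activity-locus}\label{sec:activity}

\begin{prop}\label{prop:active}
If $a\in\cR^1$ and $a(\lambda_0)\in J$, then $\cR^1$ is normal on no neighborhood of $\lambda_0$. In particular, this conclusion holds for every $\lambda_0\in\cZ$.
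\end{prop}
\begin{proof}
We have $\lambda_0\ne0$ because $a(0)=0$. Let $U$ be any neighborhood of $\lambda_0$ with $0\notin U$. Since $a$ is open, $a(U)$ contains an open subinterval of $J$. By Lemma~\ref{lem:paths}, one of the ratios~\eqref{eq:tau} takes both values $0$ and $\infty$ on $U$. Hence $\cR^1$ is not equicontinuous at $\lambda_0$. The last assertion follows from Lemma~\ref{lem:minusone}(ii).
\end{proof}

Since $\cA$ is closed, this proposition and Corollary~\ref{cor:montel} give $\overline{\cZ}=\cA$.

\section{The density-locus equals the zero-locus}\label{sec:density}

At a real parameter all ratios are real or infinite, so they cannot be dense. We therefore begin by moving zeros off the real line.

\begin{lemma}\label{lem:nonreal}
The set $\cZ\setminus\RR$ is dense in $\cZ$.
\end{lemma}
\begin{proof}
Let $\lambda_0\in\cZ$ be real, and hence negative. Suppose that a small open disk $U$ around $\lambda_0$ contains no non-real point of $\cZ$. Using the principal cube root, define on $U$
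\[
\rho_\pm(\lambda)=e^{\pm2\pi i/3}(-\lambda)^{1/3},\qquad \sigma(\lambda)=\frac{\lambda}{\rho_+(\lambda)-1}.
\]
We claim that $1+b(\lambda)\ne\rho_\pm(\lambda)$ for all $b\in\cR^1$ and $\lambda\in U$. For real $\lambda$ this holds because $\rho_\pm(\lambda)$ is not real. For non-real $\lambda$, join the roots of three copies of a gadget with ratio $b$ to a new root. By~\eqref{eq:rec} the new ratio is $\lambda/(1+b)^3$. Equality would give it the value $-1$, forcing $\lambda\in\cZ$ by Lemma~\ref{lem:minusone}(i). This proves the claim.

Let $a\in\cR^1$. The claim for $b=a$ and for $b=\lambda/(1+a)$ shows that
\[
1+a(\lambda)\notin\{\rho_+(\lambda),\rho_-(\lambda),\sigma(\lambda)\}\qquad(\lambda\in U).
\]
At $\lambda_0$ these three points are distinct: the first two are non-real conjugates with negative real part, and the third has positive real part. Shrink $U$ so that they remain distinct, and let $M_\lambda$ be the M\"obius map sending them to $0,1,\infty$. By Montel's theorem the functions $\lambda\mapsto M_\lambda(1+a(\lambda))$, with $a\in\cR^1$, form a normal family. Since $M_\lambda^{-1}(z)$ is continuous on $U\times\Chat$, the family $\cR^1$ is normal on $U$ too. This contradicts Proposition~\ref{prop:active}.
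\end{proof}

\begin{theorem}\label{thm:ZD}
We have $\overline{\cZ}\subseteq\overline{\cD}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:nonreal} it suffices to treat $\lambda_0\in\cZ\setminus\RR$. Choose $a\in\cR^1$ with $a(\lambda_0)=-1$. Since $a$ is open, Lemma~\ref{lem:paths} gives non-real $\lambda_1$ arbitrarily close to $\lambda_0$ with $a(\lambda_1)\in J^*$. We show that $\lambda_1\in\cD$.

By~\eqref{eq:tau} there is a dense set $S\subseteq\RR\setminus\{0\}$ such that each $s\lambda_1$ with $s\in S$ is the value at $\lambda_1$ of a member of $\cR^1$. By~\eqref{eq:chain} with $n=2$, so is
\[
f_{\lambda_1}\Big(\frac{t\lambda_1}{1+s\lambda_1}\Big)=f_{\lambda_1}(1/\zeta),\qquad \zeta=\frac st+\frac1t\cdot\frac1{\lambda_1}\qquad(s,t\in S).
\]
The numbers $\zeta$ are dense in $\CC$, because $1$ and $1/\lambda_1$ form a basis over $\RR$. As $\zeta\mapsto f_{\lambda_1}(1/\zeta)$ is a M\"obius map, their images are dense in $\Chat$.
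\end{proof}

\begin{theorem}\label{thm:DZ}
We have $\overline{\cD}\subseteq\overline{\cZ}$.
\end{theorem}
\begin{proof}
Suppose that $\lambda_0\in\cD\setminus\overline{\cZ}$. By Corollary~\ref{cor:montel} there is an open disk $U$ around $\lambda_0$, disjoint from $\cZ$, on which $\cR$ is normal. No ratio has a pole in $U$.

Fix $\mu\in J^*$ and choose $a_k\in\cR^1$ with $a_k(\lambda_0)\to\mu$. After passing to a subsequence, the $a_k$ converge locally uniformly on $U$. By Proposition~\ref{prop:active} no $a_k-\mu$ has a zero in $U$, so by Hurwitz's theorem the limit is the constant $\mu$. Then $\lambda\tau_n(a_k)\to\lambda\tau_n(\mu)$ for each $n$. By~\eqref{eq:tau} and the choice of $\mu$, every function $\lambda\mapsto s\lambda$ with $s\in\RR$ is therefore a locally uniform limit on $U$ of members of $\cR^1$.

Let $a,b\in\cR^1$. Applying~\eqref{eq:glue} to the path on three vertices with weights $a,b,\lambda$, we see that $(1+a)(1+\lambda)+b$ has no zero in $U$. By Hurwitz's theorem, neither has
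\[
(1+s\lambda)(1+\lambda)+t\lambda=1+(1+s+t)\lambda+s\lambda^2
\]
for any $s,t\in\RR$. But $\lambda_0\neq0$, and the real polynomial $(1-\lambda/\lambda_0)(1-\lambda/\overline{\lambda_0})$ has this form. This is a contradiction.
\end{proof}

\section{From density to \#P-hardness}\label{sec:hard}

We will expand complex numbers as continued fractions whose numerators are ratios of finitely many gadgets. The remainders will stay in the disk
\[
B=\{z\in\CC:|z-1/4|<1/8\}.
\]
Call a finite set of gadgets a \emph{digit set} for $\lambda\ne0$ if none of their polynomials $\Zin$ and $\Zout$ vanishes at $\lambda$, and the set $F\subset\CC\setminus\{0\}$ of their ratios at $\lambda$ satisfies
\begin{equation}\label{eq:cover}
\overline B\subseteq\bigcup_{a\in F}f_a(B),\qquad
\Chat=\bigcup_{j=1}^3\bigcup_{a\in F}f_\lambda^j(f_a(B)).
\end{equation}
The reduction rests on three lemmas, proved in Section~\ref{sec:proofs}.

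\begin{lemma}\label{lem:digits}
If $\lambda_0\in\cD$, then every $\lambda\ne\lambda_0$ close enough to $\lambda_0$ has a digit set. So does $\lambda_0$, provided that $\lambda_0\notin\cZ$.
\end{lemma}

\begin{lemma}\label{lem:fast}
Suppose that $\lambda\in\CQ$ has a digit set. Given $w\in\CQ$ and $k\in\mathbb N$, one can compute a gadget $(G,v)$ with
\[
|R_{G,v}(\lambda)-w|\le2^{-k}\quad\text{and}\quad\Zout_{G,v}(\lambda)\ne0,
\]
together with the value $\Zout_{G,v}(\lambda)$, in time polynomial in $k$ and the bit size of $w$.
\end{lemma}

To lower degrees we use the following construction. Let $\lambda\ne0$, and let $(H,\mathbf w)$ be a weighted graph. Replace each vertex $u$, of degree $d$ say, by a path $p_0,\dots,p_{3d}$ with weights
\[
w_u(-\lambda)^{-d},\ \underbrace{-1,\,-1,\,\lambda,\ \dots,\ -1,\,-1,\,\lambda}_{d\text{ blocks}},
\]
and attach the $d$ edges at $u$ to $p_3,p_6,\dots,p_{3d}$, one to each. The resulting weighted graph $(H',\mathbf w')$ has maximum degree at most three, and all its vertices of degree three have weight $\lambda$.

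\begin{lemma}\label{lem:degree}
We have $Z_{H'}(\mathbf w')=Z_H(\mathbf w)$.
\end{lemma}

\begin{theorem}\label{thm:hard}
If $\lambda\in\CQ$ has a digit set, then both \textup{\#Hard-CoreNorm}$(\lambda,\Delta)$ and \textup{\#Hard-CoreArg}$(\lambda,\Delta)$ are \#P-hard. Consequently $\overline{\cD}\subseteq\overline{\cP}$.
\end{theorem}
\begin{proof}
Let $G$ be any graph on $n\ge1$ vertices. We compute the integer $N=Z_G(1)\in[1,2^n]$ in polynomial time, using an oracle for either problem.

Let $t\in\mathbb Z+\frac12$ with $0<t<2^n$. Give the vertices of $G$ weight $1$, and add a vertex of weight $-t$ adjacent to all of them. This weighted graph $(H,\mathbf w)$ satisfies
\[
Z_{H'}(\mathbf w')=Z_H(\mathbf w)=N-t,\qquad |N-t|\ge\tfrac12 .
\]
The graph $H'$ has $q=O(n^2)$ vertices. Its weights lie in $\CQ$, have bit size $O(n)$, and are bounded in modulus by some $W=2^{O(n)}$.

To each vertex of $H'$ of degree at most two, glue a gadget from Lemma~\ref{lem:fast} that approximates its weight within $2^{-k}$. Leave the other vertices bare. The resulting graph $\widetilde H$ has all degrees at most $\Delta$, and~\eqref{eq:glue} gives
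\[
Z_{\widetilde H}(\lambda)=c\,(N-t+\eta),\qquad|\eta|\le q(W+2)^q\,2^{-k},
\]
where $c\neq0$ is the known product of the values $\Zout$. The bound on $\eta$ holds because each of the $q$ partial derivatives of $Z_{H'}$ is bounded by $(W+2)^q$ at weights of modulus at most $W+1$. Choose $k=O(n^3)$ so that $|\eta|\le10^{-3}$. Then $\widetilde H$ is built in polynomial time, and $Z_{\widetilde H}(\lambda)\ne0$, so the guarantee of the oracle applies.

The argument oracle, after subtraction of a close approximation to $\arg c$, gives the argument of $N-t$ with error less than $\pi/2$. This determines the sign of $N-t$, and bisection finds $N$.

The norm oracle, after division by a close approximation to $|c|$, gives a rational number $E$ with $0.99|N-t|\le E\le1.01|N-t|$. Start from $t=\frac12$, so that $x=N-t$ is positive. If $E<1$, then $x=\frac12$ and we have found $N$. Otherwise $x\ge\frac32$, and since $x-\frac12$ is an integer,
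\[
0.495\,x\le\lceil E/2\rceil\le x-\tfrac12 .
\]
Increasing $t$ by $\lceil E/2\rceil$ thus keeps $x$ positive and multiplies it by at most $0.505$. We find $N$ after $O(n)$ repetitions.

Finally, by Lemma~\ref{lem:digits} every point of $\cD$ is a limit of points of $\CQ$ that have digit sets. Hence $\overline{\cD}\subseteq\overline{\cP}$.
\end{proof}

Section~\ref{sec:activity} and Theorems~\ref{thm:ZD}, \ref{thm:DZ} and~\ref{thm:hard} together give the Main Theorem, once the three lemmas are established.

\subsection{Proofs of the three lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:digits}]
Write $\CC^*=\CC\setminus\{0\}$. A point $w\in\CC^*$ lies in $f_a(B)$ exactly when $a$ lies in the open set $w(1+B)\subset\CC^*$. So, as $a$ runs over the finite non-zero values of $\cR^1$ at $\lambda_0$, the open sets $f_a(B)$ cover $\CC^*$, and in particular $\overline B$. The M\"obius map $f_{\lambda_0}$ sends $-1\mapsto\infty\mapsto0$. Hence the sets $f^j_{\lambda_0}(\CC^*)$ with $j=0,1,2$ cover $\Chat$, and therefore so do those with $j=1,2,3$. By compactness, finitely many gadgets suffice for~\eqref{eq:cover} at $\lambda_0$.

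Keep these gadgets and vary $\lambda$. Each condition in~\eqref{eq:cover} says that, for every $w$ in a compact set, one of finitely many M\"obius preimages of $w$ lies in the open set $B$. These preimages depend continuously on $(\lambda,w)$, so~\eqref{eq:cover} persists near $\lambda_0$. The finitely many polynomials $\Zin$ and $\Zout$ have no zeros in a punctured neighborhood of $\lambda_0$. They have the form $\lambda Z_{G-N[v]}$ and $Z_{G-v}$, so they do not vanish at $\lambda_0$ either if $\lambda_0\notin\cZ$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
The digit set is a fixed part of the algorithm. Let $m$ be an integer to be chosen below. Using~\eqref{eq:cover}, and trying the finitely many options at each step, write
\[
w=g(w_0),\qquad w_{\ell-1}=f_{a_\ell}(w_\ell)\quad(1\le\ell\le m),
\]
where $g=f_\lambda^j\circ f_{a_0}$ with $j\in\{1,2,3\}$, all $a_\ell\in F$ and all $w_\ell\in B$. Truncate this continued fraction by setting $z_m=0$ and $z_{\ell-1}=f_{a_\ell}(z_\ell)$.

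Every $z\in B$ satisfies $|z|<3/8$ and $|1+z|>9/8$. In particular $|z_m-w_m|<3/8$. Whenever $|z_\ell-w_\ell|\le3/8$, we have $|1+z_\ell|\ge3/4$ and hence
\[
|z_{\ell-1}-w_{\ell-1}|=\frac{|w_{\ell-1}|}{|1+z_\ell|}\,|z_\ell-w_\ell|\le\tfrac12|z_\ell-w_\ell|.
\]
Thus $|z_0-w_0|\le2^{-m}$. The finitely many possible maps $g$ are Lipschitz in the chordal metric, so $g(z_0)$ is at chordal distance $O(2^{-m})$ from $w$. Points of $\Chat$ outside the disk $|z-w|\le 2^{-k}$ are at chordal distance at least $2^{-k}(2+|w|)^{-2}$ from $w$. A choice $m=k+O(\log(2+|w|))$ therefore ensures $|g(z_0)-w|\le2^{-k}$.

Output the chain corresponding to
\[
g(z_0)=(f_\lambda^j\circ f_{a_0}\circ\dots\circ f_{a_m})(0).
\]
Its pair $(\Zin,\Zout)$ at $\lambda$ is computed from $(0,1)$ by the maps~\eqref{eq:linear}, which are invertible by the definition of a digit set. So the pair is non-zero and has quotient $g(z_0)\ne\infty$, which gives $\Zout\ne0$. This pair and the numbers $w_\ell$ arise from $(0,1)$ and $w$ through $O(m)$ matrices from a fixed finite set over $\CQ$. Their bit sizes and the running time are therefore polynomial.
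\end{proof}

Degrees are also lowered by equality gadgets in~\cite{BGGS}. Ours has only two vertices. The same cancellation explains why subdividing an edge three times changes the sign of $Z_G(-1)$; compare~\cite{Cso}.

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Consider the path that replaces a vertex $u$ of degree $d$. Let $x,y\in\{0,1\}$ record whether $p_{3j}$ and $p_{3j+3}$ belong to the independent set. Summing over the two vertices of weight $-1$ between them gives the factor
\[
1-(1-x)-(1-y)=x+y-1,
\]
which vanishes unless $x=y$. So only two states of $p_0,p_3,\dots,p_{3d}$ contribute. If none is occupied, the path contributes $(-1)^d$. If all are occupied, it contributes $w_u(-\lambda)^{-d}\lambda^d=(-1)^dw_u$. The edges between paths require exactly that the occupied paths form an independent set of $H$. The signs cancel, because the degrees of $H$ have even sum.
\end{proof}

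\begin{remark}
The argument also recovers two further facts from~\cite{BBGPR}. By Lemma~\ref{lem:digits} and Theorem~\ref{thm:hard}, every point of $(\cD\cap\CQ)\setminus\cZ$ belongs to $\cP$. Moreover $\cD$ is open, since the approximation in the proof of Lemma~\ref{lem:fast} works for every $\lambda$ with a digit set, rational or not.
\end{remark}

\end{document}
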